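# A Short Convergence Proof for Regularized Gradient Descent in Joint Blind Deconvolution and Demixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of $s$ pairs of signals from one noisy sum of their convolutions. Ling and Strohmer proved that spectral initialization followed by regularized gradient descent solves this problem at a linear rate. We give a short proof of their theorem, including the initialization. The gradient inequality at its center follows from convexity, once the iterate is compared with an exact factorization at which the regularizer vanishes. All probabilistic estimates follow from one inequality for independent Gaussian vectors. The argument also saves a logarithm in the number of measurements and corrects the dependence of the regularity constant on $s$.

## 1 Introduction

A receiver that listens to $s$ devices at once records
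$$y=\sum_{i=1}^s f_i*g_i+\text{noise},$$
where $g_i$ is the signal of the $i$-th device and $f_i$ is the impulse response of its channel. Joint blind deconvolution and demixing asks for all pairs $(f_i,g_i)$, given only $y$. The question arises in wireless networks whose messages are too short to justify a separate channel estimation step.

Ling and Strohmer [11] proposed a two-step nonconvex method for this problem and proved that it converges linearly and tolerates noise. Our purpose is to give a simpler proof of that result.

### 1.1 State of the art and contributions of this paper

Ahmed, Recht and Romberg [1] treated the case $s=1$ by nuclear norm minimization. Their approach was extended to several users in [10], and Jung, Krahmer and Stöger [7] showed that it needs a number of measurements only linear in $s$.

The nonconvex method of [11] builds on the single-user method of Li, Ling, Strohmer and Wei [9], whose regularizer comes from matrix completion [8, 13]. Later analyses concern other algorithms. Huang and Hand [6] simplify the regularizer for $s=1$ by working on a quotient manifold. Ma, Wang, Chi and Chen [12] and Dong and Shi [3] remove it and allow larger steps, at the price of a leave-one-out induction and more logarithmic factors. We know of no other proof of the theorem of [11]. The recent work [5] on modulated inputs still follows the original argument.

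We keep the plan of [9, 11], which reduces convergence to four conditions. We also keep their continuity argument and their splitting of the error into tangent and normal parts. The proof becomes shorter in three ways.

1. **Convexity.** In [11] the loss and the regularizer each have their own regularity lemma, proved along a specially rescaled direction. We compare the iterate with an exact factorization at which the regularizer is zero. One convexity inequality then handles both terms.
2. **One neighborhood.** We count the regularizer as part of the error. A single sublevel set replaces the four neighborhoods of [11].
3. **One concentration inequality.** Lemma A.1 controls the tangent part, the normal part, the noise and the initialization. We need neither inter-user incoherence estimates nor a separate bound on the norm of the measurement operator. The covering argument is run in a norm adapted to the problem, so it requires no Lipschitz estimates.

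The use of a convex model together with a bound on the distance to the solution set is borrowed from composite optimization. In particular, Lemma 5.1(b) is a penalized version of an error bound of Charisopoulos, Davis, Díaz and Drusvyatskiy [2]. Lemma A.1 adapts the moment method of Gittens and Tropp [4] (see also Zhu [15]) to complex vectors with different covariances. Beyond textbook facts, the only result we quote is a general consequence of Lieb's concavity theorem, stated in the Appendix.

### 1.2 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the nuclear norm. The inner product is $\langle U,V\rangle=\operatorname{Tr}(U^*V)$. A *complex Gaussian vector* is a complex-linear image of a $\mathcal{CN}(0,I)$ vector. The letter $C$ denotes a sufficiently large absolute constant.

## 2 Preliminaries

We use the model of [11]. Each channel is described by $h_{i0}\in\mathbb C^K$, and each message $x_{i0}\in\mathbb C^N$ is encoded by a Gaussian matrix. There are $L\ge2$ measurements.

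Let $B$ consist of the first $K$ columns of the unitary $L\times L$ Fourier matrix, and let $b_l^*$ be its rows. Thus
$$\sum_{l=1}^L b_lb_l^*=I_K,\qquad \|b_l\|^2=K/L .$$
Let $a_{il}\sim\mathcal{CN}(0,I_N)$ be independent. For $W=\operatorname{blkdiag}(W_1,\dots,W_s)$ with $W_i\in\mathbb C^{K\times N}$, put
$$\mathcal A_i(W_i)=(b_l^*W_ia_{il})_{l=1}^L,\qquad \mathcal A(W)=\sum_{i=1}^s\mathcal A_i(W_i).$$
The adjoint $\mathcal A^*(w)$ is block diagonal with blocks $\mathcal A_i^*(w)=\sum_l w_lb_la_{il}^*$.

For $z=(h,x)\in\mathbb C^{Ks}\times\mathbb C^{Ns}$, let $\mathcal H(z)=\operatorname{blkdiag}(h_1x_1^*,\dots,h_sx_s^*)$. The ground truth is $z_0=(h_0,x_0)$, scaled so that $\|h_{i0}\|^2=\|x_{i0}\|^2=d_{i0}>0$. Set
$$X_0=\mathcal H(z_0),\quad d_0=\|X_0\|_F,\quad m=\min_i d_{i0},\quad \kappa=\frac{\max_i d_{i0}}{m},\quad \mu_h^2=\max_i\frac{L\|Bh_{i0}\|_\infty^2}{d_{i0}}.$$
Note that $\mu_h\ge1$ and $d_0\le\sqrt s\,\kappa m$. In the frequency domain the observation is
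$$y=\mathcal A(X_0)+e,\qquad e\sim\mathcal{CN}\big(0,\tfrac{\sigma^2d_0^2}{L}I_L\big),$$
with $e$ independent of the $a_{il}$.

### 2.1 Objective function and Wirtinger derivative

The objective of [11] is $\widetilde F=F+G$, where $F(z)=\|\mathcal A(\mathcal H(z))-y\|^2$ and $G=\sum_{i=1}^s G_i$, with
$$G_i=\rho\Big[G_0\Big(\frac{\|h_i\|^2}{2d_i}\Big)+G_0\Big(\frac{\|x_i\|^2}{2d_i}\Big)+\sum_{l=1}^LG_0\Big(\frac{L|b_l^*h_i|^2}{8d_i\mu^2}\Big)\Big],\qquad G_0(q)=\max\{q-1,0\}^2 .$$
Since $G_0$ is convex and nondecreasing, **$G$ is convex**. We assume throughout that
$$\mu\ge\mu_h,\qquad 0.9\,d_{i0}\le d_i\le1.1\,d_{i0},\qquad \rho\ge\kappa m^2/2. \tag{2.1}$$
This includes the choice in [11], which is $\rho\ge d^2+2\|e\|^2$ with $d\ge0.9\,d_0$.

We write $\nabla=\partial/\partial\bar z$ for the Wirtinger gradient. The derivative of $\widetilde F$ in a direction $w$ is then $2\operatorname{Re}\langle\nabla\widetilde F,w\rangle$.

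### 2.2 The basin of attraction

Fix $\varepsilon\in(0,\frac1{15}]$ and put
$$\varepsilon_0=\frac{\varepsilon}{\sqrt s\,\kappa},\qquad r=\varepsilon_0d_0\le\frac m{15}.$$
For a point $z$, let $Z=\mathcal H(z)-X_0$, with blocks $Z_i$. Our error measure and our only neighborhood are
$$Q(z)=\big(\|Z\|_F^2+G(z)\big)^{1/2},\qquad \Omega=\{z:Q(z)\le r\}.$$
On $\Omega$ we have $\zeta_i:=\sqrt{G_i/\rho}\le\sqrt2/15<0.1$, and every argument of $G_0$ in $G_i$ is at most $1+\zeta_i$. In particular,
$$\|h_i\|^2,\ \|x_i\|^2\le2d_i(1+\zeta_i)\le2.42\,d_{i0},\qquad L\|Bh_i\|_\infty^2\le9.68\,\mu^2d_{i0}. \tag{2.2}$$

## 3 Algorithm and Theory

### 3.1 Two-step algorithm

Both steps are those of [11].

**Algorithm 1 (initialization).** For each $i$, compute the leading singular value $d_i$ of $\mathcal A_i^*(y)$ and corresponding unit left and right singular vectors $\hat h_i,\hat x_i$. Set $v_i^{(0)}=\sqrt{d_i}\,\hat x_i$. Let $u_i^{(0)}$ be the Euclidean projection of $\sqrt{d_i}\,\hat h_i$ onto the convex set
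$$\mathcal C_i=\{u\in\mathbb C^K:\sqrt L\|Bu\|_\infty\le2\mu\sqrt{d_i}\}.$$

**Algorithm 2 (gradient descent).** From $z^{(0)}=(u^{(0)},v^{(0)})$, iterate $z^{(t+1)}=z^{(t)}-\eta\nabla\widetilde F(z^{(t)})$.

### 3.2 Main results

Let $\gamma\ge1$ and $\mu\ge\mu_h$, and suppose that
$$L\ge C\gamma\,\max\Big\{\mu^2s,\ \frac{(\mu_h^2+\sigma^2)s^2\kappa^4}{\varepsilon^2}\Big\}\,(K+N)\log L. \tag{3.1}$$
The following two theorems hold on a common event of probability at least $1-L^{-\gamma}$.

**Theorem 3.1.** *The output of Algorithm 1 satisfies, for every $i$,*
$$\|u_i^{(0)}\|,\ \|v_i^{(0)}\|\le\frac{2\sqrt{d_{i0}}}{\sqrt3},\qquad \sqrt L\|Bu_i^{(0)}\|_\infty\le\frac{4\mu\sqrt{d_{i0}}}{\sqrt3},\qquad \|u_i^{(0)}v_i^{(0)*}-h_{i0}x_{i0}^*\|_F\le\frac25\varepsilon_0d_{i0}. \tag{3.2}$$
*Moreover $0.9\,d_{i0}\le d_i\le1.1\,d_{i0}$, so $d=(\sum_id_i^2)^{1/2}$ lies between $0.9\,d_0$ and $1.1\,d_0$.*

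**Theorem 3.2.** *Assume (2.1), and set*
$$\omega=\frac m{24},\qquad C_L=\frac{\rho L}{m\mu^2}.$$
*For every $z^{(0)}$ satisfying (3.2), every $0<\eta\le1/C_L$ and every $t\ge0$,*
$$\|\mathcal H(z^{(t)})-X_0\|_F\le\frac35\,\frac{\varepsilon d_0}{\sqrt s\,\kappa}\,(1-\eta\omega)^{t/2}+9\sqrt s\,\|\mathcal A^*(e)\|, \tag{3.3}$$
*where*
$$\|\mathcal A^*(e)\|\le9\sigma d_0\sqrt{\frac{\gamma(K+N)\log L}{L}}. \tag{3.4}$$

**Remark 3.3 (comparison).** These are Theorems 3.2 and 3.3 of [11]. The hypothesis there is
$$L\ge C_{\gamma+\log s}(\mu^2+\sigma^2)s^2\kappa^4\max\{K,N\}\log^2L/\varepsilon^2,$$
with $C_\gamma$ linear in $\gamma$, and it implies (3.1). The conclusion there has $1/\sqrt2$ and $60$ in place of $3/5$ and $9$ in (3.3), and an extra factor $\sqrt{s\log L}$ in (3.4). The explicit smoothness bound in [11, §6.4] exceeds $4C_L$, so all step sizes it permits are covered.

**Remark 3.4 (the constant $\omega$).** Condition 5.1 of [11] takes $\omega=d_0/7000$. Our value is larger whenever $s\kappa^2\le85000$. For very large $s$ the value $d_0/7000$ is not correct. Its derivation in [11, §6.3] bounds $\sum_i\|Z_i\|_F^2/d_{i0}$ by a constant times $\|Z\|_F^2/d_0$, which misses a factor $\sqrt s$ when the $d_{i0}$ are equal. The Appendix shows that in this case (3.3) requires $\omega\le6m$, whereas $d_0=\sqrt s\,m$.

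**Remark 3.5 (the product $\eta\omega$).** The largest step in Theorem 3.2 gives
$$\eta\omega=\frac{m^2\mu^2}{24\rho L}. \tag{3.5}$$
In [11] the product is recorded as $\mathcal O((s\kappa d_0(K+N)\log^2L)^{-1})$. As an upper bound, this holds for small $\eta$. As an order of magnitude, it must be read with $d_0=1$, because $\eta\omega$ is scale invariant.

That order is derived in [11, §6.4] for $\rho\approx d^2+2\|e\|^2$ and $L=\mathcal O((\mu^2+\sigma^2)s(K+N)\log^2L)$. Together with the lower bound on $L$, this forces $s$ and $\kappa$ to be bounded. In that regime, for fixed $\sigma$, (3.5) has the same order.

We do not claim this order for every choice of $\rho$ and $\mu$, but Theorem 3.2 attains it for all $s$ and $\kappa$. Take $\rho=(\max_i d_i)(\min_i d_i)$ and the largest $\mu$ allowed by (3.1). Then (3.5) is at least $(30C\gamma s\kappa(K+N)\log L)^{-1}$.

## 4 Convergence analysis

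Put
$$\nu=\sqrt{2s}\,\|\mathcal A^*(e)\|,\qquad \Psi=\widetilde F-\|e\|^2+11\nu^2 .$$
Thus $\Psi$ differs from $\widetilde F$ by a constant. If $W$ is block diagonal with blocks of rank at most two, then
$$|\langle e,\mathcal A(W)\rangle|\le\|\mathcal A^*(e)\|\,\|W\|_*\le\nu\|W\|_F. \tag{4.1}$$

### 4.1 Four key conditions

The following versions of the conditions in [9, 11] are verified in Section 5.

**Condition 4.1 (local regularity).** On $\Omega$, $\ \|\nabla\widetilde F\|^2\ge\omega(\Psi-24\nu^2)$.

**Condition 4.2 (local smoothness).** If the segment from $z$ to $z+w$ lies in $\Omega$, then
$$\Psi(z+w)\le\Psi(z)+2\operatorname{Re}\langle\nabla\widetilde F(z),w\rangle+C_L\|w\|^2 .$$

**Condition 4.3 (local restricted isometry property).** On $\Omega$, $\ \frac23Q^2\le\Psi\le\frac32Q^2+22\nu^2$.

**Condition 4.4 (robustness).** The bound (3.4) holds, and $\nu\le r/10$.

### 4.2 Proof of Theorem 3.2

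**Part I: the starting point.** By (3.2), every argument of $G_0$ at $z^{(0)}$ is at most $2d_{i0}/(3d_i)<1$. Hence $G(z^{(0)})=0$ and $Q(z^{(0)})\le\frac25r$. Conditions 4.3 and 4.4 give
$$\Psi(z^{(0)})\le0.24\,r^2+0.22\,r^2<\tfrac23r^2 .$$

**Part II: the iterates stay in $\Omega$.** Suppose that $z\in\Omega$ and $\Psi(z)<\frac23r^2$, and let $w=-\nabla\widetilde F(z)$. Let $\lambda$ be the largest number in $[0,\eta]$ for which the segment from $z$ to $z+\lambda w$ lies in the closed set $\Omega$. Since $\lambda C_L\le1$, Condition 4.2 gives
$$\Psi(z+\lambda w)\le\Psi(z)-\lambda\|w\|^2<\tfrac23r^2 .$$
Then $Q(z+\lambda w)<r$ by Condition 4.3, so continuity of $Q$ forces $\lambda=\eta$. By induction, all iterates lie in $\Omega$ and
$$\Psi(z^{(t+1)})\le\Psi(z^{(t)})-\eta\|\nabla\widetilde F(z^{(t)})\|^2 .$$

**Part III: linear convergence.** We have $\eta\omega\le\mu^2/(12L)<1$. Condition 4.1 and the upper bound in Condition 4.3 therefore give
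$$\Psi(z^{(t)})-24\nu^2\le(1-\eta\omega)^t\big(\Psi(z^{(0)})-24\nu^2\big)\le\tfrac32(1-\eta\omega)^tQ(z^{(0)})^2 .$$
The lower bound in Condition 4.3 now yields
$$Q(z^{(t)})\le\tfrac32(1-\eta\omega)^{t/2}Q(z^{(0)})+6\nu. \tag{4.2}$$
This implies (3.3), because $Q(z^{(0)})\le\frac25r$ and $6\sqrt2<9$. ∎

## 5 Proof of the four conditions

Let $T$ be the space of block diagonal matrices whose $i$-th block has the form $u_ix_{i0}^*+h_{i0}v_i^*$, and let $P_T$ be the orthogonal projection onto it. Given $z=(h,x)$, write
$$h_i=\alpha_ih_{i0}+\tilde h_i,\qquad x_i=\beta_ix_{i0}+\tilde x_i,\qquad \tilde h_i\perp h_{i0},\quad\tilde x_i\perp x_{i0}.$$
The component of $Z$ orthogonal to $T$ is $Z^\perp=\mathcal H(\tilde h,\tilde x)$.

Probability enters only through Lemmas 5.2 and 5.3, and we work on the intersection of their events. These events do not involve $z^{(0)}$, $d_i$ or $\rho$, which may therefore depend on the data. We set $\tau=2\gamma\log L$. By (3.1),
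$$4s(K+N)\exp(-\tau)\le\tfrac12L^{-\gamma}. \tag{5.1}$$

### 5.1 Key lemmata

The first lemma is deterministic. It shows that $Z^\perp$ is small and supplies the comparison point for the convexity argument.

**Lemma 5.1.** *Let $z\in\Omega$ and $Q=Q(z)$.*

*(a) We have $\sum_i\|\tilde h_i\|\|\tilde x_i\|\le Q/28$ and $\sum_i\|B\tilde h_i\|_\infty\|\tilde x_i\|\le10\mu\sqrt{s/L}\;Q$.*

*(b) There is a point $z_\star$ with $\mathcal H(z_\star)=X_0$, $\ G(z_\star)=0$ and $\|z-z_\star\|^2\le3Q^2/m$.*

*Proof.* Fix a block. Divide its vectors by $\sqrt{d_{i0}}$ and drop the index $i$ from them, so that $h_0$ and $x_0$ are unit vectors. Put
$$\delta=\|Z_i\|_F/d_{i0}\le\tfrac1{15},\qquad \zeta=\zeta_i,\qquad c^2=2d_i/d_{i0}\in[1.8,\,2.2].$$
Expanding $hx^*-h_0x_0^*$ into four orthogonal terms and discarding $\tilde h\tilde x^*$ gives
$$|\alpha\bar\beta-1|^2+|\beta|^2\|\tilde h\|^2+|\alpha|^2\|\tilde x\|^2\le\delta^2. \tag{5.2}$$
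Hence $|\alpha\beta|\ge\frac{14}{15}$. Since $|\alpha|^2,|\beta|^2\le2.42$ by (2.2), it follows that $|\alpha|^2,|\beta|^2\ge\frac13$.

(a) By (5.2) and (2.2),
$$\|\tilde h\|\|\tilde x\|\le\frac{\delta^2}{2|\alpha\beta|}\le\frac{15}{28}\delta^2,\qquad\|\tilde x\|\le2\delta,\qquad\sqrt L\|B\tilde h\|_\infty\le\sqrt{9.68}\,\mu+|\alpha|\mu_h\le5\mu .$$
In the original scale, the $i$-th terms of the two sums are thus at most $\frac{15}{28}\|Z_i\|_F^2/m$ and $10\mu\|Z_i\|_F/\sqrt L$. Sum over $i$, using $Q\le m/15$ for the first and the Cauchy–Schwarz inequality for the second.

(b) Suppose that $|\alpha|\ge|\beta|$, so that $|\alpha|^2\ge\frac{14}{15}$. Otherwise exchange the roles of $h$ and $x$ in the construction. Define
$$\theta=\max\{1,|\alpha|/c\},\qquad h_\star=\frac\alpha\theta\,h_0,\qquad x_\star=\frac\theta{\bar\alpha}\,x_0 .$$
Then $h_\star x_\star^*=h_0x_0^*$. Both factors have norm at most $c$, because $\frac{14}{15}\le\|h_\star\|^2\le c^2$ and $\|x_\star\|=1/\|h_\star\|$. In either case $h_\star$ is a multiple of $h_0$, so $L\|Bh_\star\|_\infty^2\le c^2\mu^2$. Thus $G_i$ vanishes at this pair after the scale is restored.

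By (2.2), $1\le\theta\le1+\zeta/2$. Using (5.2) in the last step, we get
$$\begin{aligned}\|h-h_\star\|^2+\|x-x_\star\|^2&=\frac{|\alpha|^2}{\theta^2}(\theta-1)^2+\frac{|\bar\alpha\beta-\theta|^2}{|\alpha|^2}+\|\tilde h\|^2+\|\tilde x\|^2\\&\le0.55\,\zeta^2+\tfrac{15}{14}\big(2|\alpha\bar\beta-1|^2+\tfrac12\zeta^2\big)+3|\beta|^2\|\tilde h\|^2+3|\alpha|^2\|\tilde x\|^2\\&\le3\delta^2+\tfrac32\zeta^2 .\end{aligned}$$
In the original scale this bound is $3\|Z_i\|_F^2/d_{i0}+\frac32d_{i0}G_i/\rho$. By (2.1) it is at most $3(\|Z_i\|_F^2+G_i)/m$. Sum over $i$. ∎

The second lemma describes $\mathcal A$ on $T$ and on rank-one blocks. Put $\Lambda=10^{-4}\sqrt{L/(s\mu^2)}$. By (3.1), $\Lambda\ge2$.

**Lemma 5.2.** *With probability at least $1-\frac12L^{-\gamma}$,*
$$\big|\|\mathcal A(U)\|^2-\|U\|_F^2\big|\le\tfrac1{100}\|U\|_F^2\qquad\text{for all }U\in T, \tag{5.3}$$
$$\|\mathcal A_i(uv^*)\|\le\big(2\|u\|+\Lambda\|Bu\|_\infty\big)\|v\|\qquad\text{for all }i,\ u\in\mathbb C^K,\ v\in\mathbb C^N. \tag{5.4}$$

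*Proof.* The matrices $\varphi_l=P_T\operatorname{blkdiag}(b_la_{1l}^*,\dots,b_la_{sl}^*)$ are independent complex Gaussian vectors in $T$, a space of dimension at most $s(K+N)$. For $U\in T$ we have $\langle\varphi_l,U\rangle=\mathcal A(U)_l$ and
$$\mathbb E\|\mathcal A(U)\|^2=\sum_{i,l}\|U_i^*b_l\|^2=\|U\|_F^2 .$$
So the covariances of the $\varphi_l$ add up to the identity of $T$. Furthermore,
$$\mathbb E\|\varphi_l\|_F^2\le\sum_i\frac{\mathbb E\|h_{i0}^*b_la_{il}^*\|^2+\mathbb E\|b_la_{il}^*x_{i0}\|^2}{d_{i0}}\le\frac{s(\mu_h^2N+K)}{L}.$$
By Lemma A.1 and (3.1), the bound (5.3) fails with probability at most $2s(K+N)\exp(-\tau)$.

For (5.4), let $\tau'=\tau+5(K+N)$ and equip $\mathbb C^K$ with the norm
$$\|u\|_B=\|u\|+\sqrt{\tau'}\,\|Bu\|_\infty .$$
Fix $i$ and nonzero $u,v$. Apply Lemma A.1 in dimension one to the entries of $\mathcal A_i(uv^*)/(\|u\|\|v\|)$, with $R=\|Bu\|_\infty^2/\|u\|^2$. Except with probability $2\exp(-\tau')$, their squared moduli add up to at most $(1+\sqrt{R\tau'})^2$. This means that $\|\mathcal A_i(uv^*)\|\le\|u\|_B\|v\|$.

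By volume comparison, the unit balls of $(\mathbb C^K,\|\cdot\|_B)$ and $(\mathbb C^N,\|\cdot\|)$ contain $\frac14$-nets, in their own norms, with at most $9^{2K}$ and $9^{2N}$ points. Since $81<\exp(5)$, we have $\|\mathcal A_i(u'v'^*)\|\le1$ for all $i$ and all net points $u',v'$, except with probability $2s\exp(-\tau)$.

Let $M$ be the maximum of $\|\mathcal A_i(uv^*)\|$ over the two balls. The identity
$$uv^*=u'v'^*+(u-u')v^*+u'(v-v')^*$$
gives $M\le1+M/4+M/4$, so $M\le2$. This proves (5.4), because $2\sqrt{\tau'}\le\Lambda$ by (3.1). The probability bound follows from (5.1). ∎

### 5.2 Proof of the local restricted isometry property

Let $z\in\Omega$. Lemma 5.1(a) and (5.4) give
$$\|Z^\perp\|_F\le\frac Q{28},\qquad\|\mathcal A(Z^\perp)\|\le\frac Q{14}+\frac Q{1000}.$$
Suppose that $W-Z^\perp\in T$ and $\|W\|_F\le Q$. Applying (5.3) to $P_TW=W-Z^\perp$ and using the triangle inequality, we obtain
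$$\big|\|\mathcal A(W)\|-\|W\|_F\big|\le\Big(\frac1{100}+\frac1{28}+\frac1{14}+\frac1{1000}\Big)Q\le\frac Q8. \tag{5.5}$$
The choice $W=Z$ shows that $(\|\mathcal A(Z)\|^2+G)^{1/2}$ lies between $\frac78Q$ and $\frac98Q$. Now
$$\Psi=\|\mathcal A(Z)\|^2+G-2\operatorname{Re}\langle e,\mathcal A(Z)\rangle+11\nu^2,$$
and by (4.1) the cross term has modulus at most $2\nu Q\le\frac1{11}Q^2+11\nu^2$. Since $\frac{49}{64}-\frac1{11}>\frac23$ and $\frac{81}{64}+\frac1{11}<\frac32$, Condition 4.3 follows. ∎

### 5.3 Proof of the local regularity condition

Let $z=(h,x)\in\Omega$ and take $z_\star$ from Lemma 5.1(b). Put $\Delta=z-z_\star$ and $V=\mathcal H(\Delta)$. The factors of $z_\star$ are multiples of the $h_{i0}$ and $x_{i0}$, so $V-Z^\perp\in T$. By Lemma 5.1(b) and (5.5),
$$\|V\|_F\le\frac{\|\Delta\|^2}2\le\frac{3Q^2}{2m}\le\frac Q{10},\qquad\|\mathcal A(V)\|\le\frac Q4 .$$

Consider the function of $w=(u,v)$ given by
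$$\big\|\mathcal A\big(\mathcal H(z)+\mathcal H(u,x)+\mathcal H(h,v)\big)-y\big\|^2+G(z+w).$$
It is convex. At $w=0$ its value is $\widetilde F(z)$ and its gradient is $\nabla\widetilde F(z)$. At $w=-\Delta$ the argument of $\mathcal A$ is $X_0-V$ and the regularizer is $G(z_\star)=0$. Convexity therefore gives
$$2\operatorname{Re}\langle\nabla\widetilde F(z),\Delta\rangle\ \ge\ \widetilde F(z)-\|\mathcal A(V)+e\|^2. \tag{5.6}$$

By (4.1) and $\nu Q/5\le\nu^2+Q^2/100$, the right side of (5.6) is at least
$$\Psi-11\nu^2-\frac{Q^2}{16}-\frac{\nu Q}5\ \ge\ \Psi-12\nu^2-\frac{Q^2}{12}.$$
The left side is at most
$$\frac{12}m\|\nabla\widetilde F\|^2+\frac m{12}\|\Delta\|^2\le\frac{12}m\|\nabla\widetilde F\|^2+\frac{Q^2}4 .$$
Since $Q^2/3\le\Psi/2$ by Condition 4.3, we conclude that $\frac{12}m\|\nabla\widetilde F\|^2\ge\frac12\Psi-12\nu^2$. This is Condition 4.1. ∎

### 5.4 Local smoothness

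Along a line with direction $w=(u,v)$, the function $\widetilde F$ is continuously differentiable and piecewise polynomial. By Taylor's formula, it suffices to bound its second derivative by $2C_L\|w\|^2$ at the points $z=(h,x)\in\Omega$ other than the finitely many breakpoints.

**The loss.** By (5.4) and the Cauchy–Schwarz inequality, $\|\mathcal A(\mathcal H(p,q))\|\le2\Lambda\|p\|\|q\|$ for all $p,q$. We also have $\|z\|^2\le5s\kappa m$ by (2.2), $\|\mathcal A(Z)\|\le m/10$ by (5.5), and $\nu\le m/150$ by Condition 4.4, which is proved independently in §5.5. Using (4.1), we find
$$\begin{aligned}F''&=2\big\|\mathcal A\big(\mathcal H(u,x)+\mathcal H(h,v)\big)\big\|^2+4\operatorname{Re}\big\langle\mathcal A(Z)-e,\mathcal A(\mathcal H(u,v))\big\rangle\\&\le\big(8\Lambda^2\|z\|^2+4\Lambda\|\mathcal A(Z)\|+2\nu\big)\|w\|^2\le41\Lambda^2s\kappa m\|w\|^2\le\tfrac12C_L\|w\|^2 .\end{aligned}$$
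The last step uses $\Lambda^2s=10^{-8}L/\mu^2$ and $\kappa m\le2\rho/m$.

**The regularizer.** Each term of $G$ has the form $\rho\,G_0(q)$, where $q=\|Dz\|^2\le1.1$ for a linear map $D$. The second derivative of $G_0(q)$ is zero where $q<1$. Elsewhere it is at most
$$2(q')^2+2(q-1)q''\le\big(8q+4(q-1)\big)\|Dw\|^2\le10\|Dw\|^2 .$$
Summing over all terms and using $\sum_lb_lb_l^*=I_K$ and (3.1), we get
$$G''\le\frac{10\rho}{0.9\,m}\Big(\frac12+\frac L{8\mu^2}\Big)\|w\|^2\le\tfrac32C_L\|w\|^2 .$$
Adding the two bounds proves Condition 4.2. ∎

### 5.5 Robustness condition and spectral initialization

**Lemma 5.3.** *Let $\xi=9\sqrt{\gamma(K+N)\log L/L}$. With probability at least $1-\frac12L^{-\gamma}$, for all $i$,*
$$\|\mathcal A_i^*(e)\|\le\xi\sigma d_0,\qquad\|\mathcal A_i^*(y)-h_{i0}x_{i0}^*\|\le\xi\sqrt{\mu_h^2+\sigma^2}\,d_0 .$$

*Proof.* Let $(w,\lambda)$ be $(e,\sigma d_0)$ or $(y,\sqrt{\mu_h^2+\sigma^2}\,d_0)$. We may assume $\lambda>0$. In both cases $\mathbb E|w_l|^2\le\lambda^2/L$, and $w_l$ is a complex-linear function of $(a_{1l},\dots,a_{sl},e_l)$. For fixed $i$, the vectors
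$$\varphi_l=\frac1{\sqrt2}\begin{pmatrix}\sqrt L\,w_lb_l/\lambda\\ a_{il}/\sqrt L\end{pmatrix}\in\mathbb C^{K+N}$$
are therefore independent and complex Gaussian, with $\mathbb E\|\varphi_l\|^2\le R:=(K+N)/L$. The sum of their covariances is positive semidefinite with both diagonal blocks $\preceq\frac12I$, so it is $\preceq I$.

The upper right block of $\sum_l\varphi_l\varphi_l^*$ is $\mathcal A_i^*(w)/(2\lambda)$. Since $R\tau\le1$, Lemma A.1 gives
$$\|\mathcal A_i^*(w)-\mathbb E\mathcal A_i^*(w)\|\le6\lambda\sqrt{R\tau}\le\xi\lambda,$$
except with probability $2(K+N)\exp(-\tau)$. Finally, $\mathbb E\mathcal A_i^*(e)=0$ and $\mathbb E\mathcal A_i^*(y)=\sum_lb_lb_l^*h_{i0}x_{i0}^*=h_{i0}x_{i0}^*$. Take a union bound over the $2s$ cases and use (5.1). ∎

The first bound in Lemma 5.3 is (3.4). By (3.1), both bounds are at most $\varepsilon d_0/(15s\kappa^2)$. Hence $\nu\le\sqrt2\,r/15\le r/10$, which proves Condition 4.4. Since $d_0\le\sqrt s\,\kappa m$, we also obtain
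$$\|\mathcal A_i^*(y)-h_{i0}x_{i0}^*\|\le\varepsilon_0d_{i0}/15. \tag{5.7}$$

**Proof of Theorem 3.1.** Write $Y=h_{i0}x_{i0}^*$. By (5.7), $|d_i-d_{i0}|\le\varepsilon_0d_{i0}/15\le0.1\,d_{i0}$.

The matrix $\hat Y=d_i\hat h_i\hat x_i^*$ is a best rank-one approximation of $\mathcal A_i^*(y)$ in operator norm. So (5.7) gives $\|\hat Y-Y\|\le2\varepsilon_0d_{i0}/15$. As $\hat Y-Y$ has rank at most two, $\|\hat Y-Y\|_F\le\frac25\varepsilon_0d_{i0}$.

The projection step cannot increase this error. Indeed, put $p=Y\hat x_i/\sqrt{d_i}$. For every $u\in\mathbb C^K$,
$$\|uv_i^{(0)*}-Y\|_F^2=d_i\|u-p\|^2+\|Y(I-\hat x_i\hat x_i^*)\|_F^2 .$$
The point $p$ lies in $\mathcal C_i$, since $\sqrt L\|Bp\|_\infty\le\mu_hd_{i0}/\sqrt{d_i}\le2\mu\sqrt{d_i}$. Projection onto $\mathcal C_i$ therefore does not increase the distance to $p$. This proves the third bound in (3.2).

Since $0\in\mathcal C_i$, we likewise have $\|u_i^{(0)}\|\le\sqrt{d_i}=\|v_i^{(0)}\|$. The first two bounds in (3.2) now follow from $u_i^{(0)}\in\mathcal C_i$ and $d_i\le\frac43d_{i0}$. ∎

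## Appendix

### Concentration inequality

We use the following consequence of Lieb's concavity theorem [14, Corollary 3.3]. If $H$ is a fixed Hermitian matrix and $Y$ is a random Hermitian matrix with $\mathbb E\exp(Y)$ finite, then
$$\mathbb E\operatorname{Tr}\exp(H+Y)\le\operatorname{Tr}\exp\big(H+\log\mathbb E\exp(Y)\big). \tag{A.1}$$
We also use that $\operatorname{Tr}\exp$ is monotone in the semidefinite order.

**Lemma A.1.** *Let $\varphi_1,\dots,\varphi_L$ be independent complex Gaussian vectors in $\mathbb C^n$ with covariances $\Sigma_l$. Suppose that $\sum_l\Sigma_l\preceq I$ and that $\operatorname{Tr}\Sigma_l\le R$ for all $l$, where $R>0$. Then for every $\tau>0$, with probability at least $1-2n\exp(-\tau)$,*
$$\Big\|\sum_l(\varphi_l\varphi_l^*-\Sigma_l)\Big\|\le2\sqrt{R\tau}+R\tau .$$

*Proof.* A scalar complex Gaussian $g$ satisfies $\mathbb E|g|^{2p}=p!\,(\mathbb E|g|^2)^p$. By Minkowski's inequality, $\mathbb E\|\varphi_l\|^{2p}\le p!\,R^p$. Hölder's inequality then gives, for every $u$ and every integer $p\ge1$,
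$$u^*\,\mathbb E(\varphi_l\varphi_l^*)^p\,u=\mathbb E\big(\|\varphi_l\|^{2p-2}|u^*\varphi_l|^2\big)\le p!\,R^{p-1}\,u^*\Sigma_lu .$$
Let $0<\theta<1/R$. Summing the exponential series and using $\log M\preceq M-I$, we get
$$\log\mathbb E\exp(\pm\theta\varphi_l\varphi_l^*)\preceq\Big(\pm\theta+\frac{\theta^2R}{1-\theta R}\Big)\Sigma_l .$$
Let $S=\sum_l(\varphi_l\varphi_l^*-\Sigma_l)$. Apply (A.1) to the matrices $\pm\theta\varphi_l\varphi_l^*$ one at a time, conditioning on the others. This yields
$$\mathbb E\operatorname{Tr}\exp(\pm\theta S)\le n\exp\Big(\frac{\theta^2R}{1-\theta R}\Big).$$
Put $a=\sqrt{R\tau}$ and choose $\theta R=a/(1+a)$. By Markov's inequality,
$$\mathbb P\big(\lambda_{\max}(\pm S)>2a+a^2\big)\le n\exp\Big(\frac{a^2-a^2(2+a)}{R(1+a)}\Big)=n\exp(-\tau).$$
Add the bounds for the two signs. ∎

### The order of $\omega$

This paragraph justifies Remark 3.4 and is not used elsewhere. Let $\sigma=0$ and $d_{i0}=1$ for all $i$, and fix $0<\eta\le1/C_L$. Near $z_0$ we have $G=0$, and $\|Z^\perp\|_F=O(\|Z\|_F^2)$ by (5.2). The real derivative $J$ of $\mathcal H$ at $z_0$ maps into $T$ and has norm at most $\sqrt2$. Hence, as $z\to z_0$, a gradient step has length $O(\|Z\|_F)$ and changes $Z$ by
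$$-\eta JJ^*P_T\mathcal A^*\mathcal AP_T(Z)+o(\|Z\|_F).$$
By (5.3), this change has norm at most $3\eta\|Z\|_F$ in some neighborhood of $z_0$. By (4.2), the step lengths in that neighborhood add up to $O(\|Z^{(0)}\|_F)$, so iterates that start close enough to $z_0$ never leave it. They then satisfy
$$\|Z^{(t)}\|_F\ge(1-3\eta)^t\|Z^{(0)}\|_F\qquad\text{for all }t .$$
If $Z^{(0)}\neq0$, a bound of the form (3.3) thus requires $1-\eta\omega\ge(1-3\eta)^2$, and hence $\omega\le6$.

## References

[1] A. Ahmed, B. Recht and J. Romberg. Blind deconvolution using convex programming. *IEEE Trans. Inform. Theory* 60 (2014). arXiv:1211.5608.

[2] V. Charisopoulos, D. Davis, M. Díaz and D. Drusvyatskiy. Composite optimization for robust blind deconvolution. arXiv:1901.01624.

[3] J. Dong and Y. Shi. Nonconvex demixing from bilinear measurements. *IEEE Trans. Signal Process.* 66 (2018), 5152–5166.

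[4] A. Gittens and J. A. Tropp. Tail bounds for all eigenvalues of a sum of random matrices. arXiv:1104.4513.

[5] H. Hameed and A. Ahmed. Blind deconvolution demixing using modulated inputs. arXiv:2602.13481.

[6] W. Huang and P. Hand. Blind deconvolution by a steepest descent algorithm on a quotient manifold. arXiv:1710.03309.

[7] P. Jung, F. Krahmer and D. Stöger. Blind demixing and deconvolution at near-optimal rate. arXiv:1704.04178.

[8] R. H. Keshavan, A. Montanari and S. Oh. Matrix completion from a few entries. *IEEE Trans. Inform. Theory* 56 (2010).

[9] X. Li, S. Ling, T. Strohmer and K. Wei. Rapid, robust, and reliable blind deconvolution via nonconvex optimization. *Appl. Comput. Harmon. Anal.* 47 (2019), 893–934.

[10] S. Ling and T. Strohmer. Blind deconvolution meets blind demixing: algorithms and performance bounds. arXiv:1512.07730.

[11] S. Ling and T. Strohmer. Regularized gradient descent: a non-convex recipe for fast joint blind deconvolution and demixing. *Inf. Inference* 8 (2019), 1–49. Numbering follows arXiv:1703.08642.

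[12] C. Ma, K. Wang, Y. Chi and Y. Chen. Implicit regularization in nonconvex statistical estimation: gradient descent converges linearly for phase retrieval, matrix completion, and blind deconvolution. arXiv:1711.10467.

[13] R. Sun and Z.-Q. Luo. Guaranteed matrix completion via non-convex factorization. *IEEE Trans. Inform. Theory* 62 (2016).

[14] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012). arXiv:1004.4389.

[15] S. Zhu. A short note on the tail bound of Wishart distribution. arXiv:1212.5860.
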